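\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fU}{{\mathfrak U}}
\newcommand{\fV}{{\mathfrak V}}
\newcommand{\fW}{{\mathfrak W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\col}{{\mathrm{col}}}
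\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Completely bounded isomorphisms are spatial]{Algebras of noncommutative functions on subvarieties of the noncommutative ball: completely bounded isomorphisms are spatial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47L80, 46L07, 46L52, 47B32}

\begin{abstract}
Let $\fV$ and $\fW$ be arbitrary noncommutative (nc) subvarieties of nc unit balls. We prove that every completely bounded isomorphism $\alpha\colon H^\infty(\fV)\to H^\infty(\fW)$ is conjugation by an invertible weighted composition operator $T$ between the nc Drury--Arveson spaces of the varieties. (If both balls are infinite dimensional, $\alpha$ is assumed weak-$*$ continuous.) It is enough that $\alpha$ and $\alpha^{-1}$ be bounded on columns, and their column norms bound $\|T\|$ and $\|T^{-1}\|$. As a result, the algebras are classified up to completely bounded isomorphism by an explicit two-sided inequality between nc Szeg\H{o} kernels.

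We then show that every algebra isomorphism is of this form as soon as one of the varieties is \emph{stably infinite}, whatever the other variety is. This class contains the nc balls of dimension at least two, cylinders over nontrivial varieties, and a large family of free products.
\end{abstract}

\maketitle

\section{Introduction}

A Hilbert space of functions gives rise to an algebra, its algebra of multipliers, and a recurring problem in operator theory is how much of the space can be recovered from the algebra. The best possible answer is that every isomorphism of algebras is \emph{spatial}, that is, induced by an invertible operator between the spaces. When this is so, a classification problem for operator algebras becomes a problem about reproducing kernels. This paper gives such an answer in noncommutative (nc, for short) function theory.

The \emph{nc ball} $\fB_d$, where $d\in\N\cup\{\infty\}$, consists of the $d$-tuples $X$ of square matrices, of all sizes, with $\|\sum_j X_jX_j^*\|<1$. An \emph{nc variety} $\fV\subseteq\fB_d$ is the common zero set of a family of bounded nc functions, and its \emph{similarity envelope} $\wt\fV$ consists of all tuples jointly similar to a point of $\fV$. The algebra $H^\infty(\fV)$ of bounded nc functions on $\fV$ is a quotient of the noncommutative analytic Toeplitz algebra of Popescu and of Davidson and Pitts \cite{Pop95,DP99}. It is also the multiplier algebra of a Hilbert space $\cH_\fV$, the nc Drury--Arveson space of the variety.

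Salomon, Shalit and Shamovich classified these algebras up to completely isometric isomorphism in \cite{SSS1}, and took up bounded and completely bounded isomorphisms in \cite{SSS2}. They showed that a weak-$*$ continuous isomorphism $H^\infty(\fV)\to H^\infty(\fW)$ is composition with an nc biholomorphism $G\colon\wt\fW\to\wt\fV$. They also showed that a given $G$ induces a completely bounded isomorphism exactly when it is bi-Lipschitz for the metric $\|\Phi_X-\Phi_Y\|_{cb}$, where $\Phi_X$ is evaluation at $X$. This description has recently been extended to other operator balls \cite{SSSS}. The metric, however, is defined by a supremum over all matrices of bounded functions, so it is about as hard to compute as the algebra itself.

More is known for homogeneous varieties. There $G$ may be replaced by a linear map, and composition with that map is an invertible operator between the Hilbert spaces \cite[Proposition 7.7 and Theorem 7.8]{SSS2}; see \cite{DRS11,Har12} for the commutative precedents. The proof uses two facts: the homogeneous components of a function are orthogonal, and the multiplier norm of each one equals its Hilbert space norm. Neither is available without a grading. In fact, composition with $G$ need not be an invertible operator in general (Example \ref{ex:weight}).

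We show that a weight always repairs this. To state the result, define for $X\in\wt{\fB_d}$ of size $n$ the map
\[
K_X(P)=\sum_k X^kP(X^k)^*,\qquad P\in M_n,
\]
where $k$ runs over all words. Thus $K_X(P)$ is the solution $Y$ of the linear equation $Y-\sum_jX_jYX_j^*=P$. For a linear map $\alpha$ between operator algebras, let $\|\alpha\|_\col$ be the least constant $\kappa$ such that
\[
\Big\|\sum_i\alpha(f_i)^*\alpha(f_i)\Big\|\le\kappa^2\Big\|\sum_if_i^*f_i\Big\|
\]
for all finite families $(f_i)$. Clearly $\|\alpha\|\le\|\alpha\|_\col\le\|\alpha\|_{cb}$.

Throughout, $\fV\subseteq\fB_d$ and $\fW\subseteq\fB_e$ are nonempty nc varieties. An \emph{isomorphism} $H^\infty(\fV)\to H^\infty(\fW)$ means an isomorphism of algebras, which is assumed to be weak-$*$ continuous if $d=e=\infty$.

\begin{thm}[Theorem \ref{thm:spatial} and Corollary \ref{cor:equiv}]\label{thm:A}
Let $\alpha\colon H^\infty(\fV)\to H^\infty(\fW)$ be an isomorphism, and let $G\colon\wt\fW\to\wt\fV$ be the nc biholomorphism that implements it. The following are equivalent:
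\begin{enumerate}[(a)]
\item $\alpha$ and $\alpha^{-1}$ are completely bounded.
\item $\|\alpha\|_\col$ and $\|\alpha^{-1}\|_\col$ are finite.
\item There is an invertible operator $T\colon\cH_\fV\to\cH_\fW$ such that $M_{\alpha(f)}=TM_fT^{-1}$ for all $f\in H^\infty(\fV)$.
\item There are an nc function $\varphi$ on $\fW$ with invertible values and a constant $C$ such that, for all $W\in\fW$ and all $P\ge0$ of the same size as $W$,
\begin{equation}\label{eq:kernel}
C^{-1}K_W(P)\le K_{G(W)}\big(\varphi(W)P\varphi(W)^*\big)\le C\,K_W(P).
\end{equation}
\end{enumerate}
In this case one can take $Tf=(\wt f\circ G)\varphi$, with $\|T\|\le\|\alpha\|_\col$ and $\|T^{-1}\|\le\|\alpha^{-1}\|_\col$.
\end{thm}

Conversely, every biholomorphism $G$ that satisfies (d) induces an isomorphism (Proposition \ref{prop:converse}). So \eqref{eq:kernel}, which involves only points of the varieties, classifies the algebras $H^\infty(\fV)$ up to completely bounded isomorphism. The estimates for $T$ do not depend on the varieties or on $d$ and $e$.

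Paulsen's similarity theorem \cite[Theorem 9.1]{Pau02} says that a completely bounded representation is similar to \emph{some} completely contractive one. The content of Theorem \ref{thm:A} is that here it is similar to the standard representation, with multiplicity one. The difficulty is to find the weight $\varphi$, for which there is no evident formula. We obtain it from Kakutani's fixed point theorem.

The second theorem concerns isomorphisms about which nothing is assumed at the matrix levels. Call $\fV$ \emph{stably infinite} if there are $m\in\N$ and $c\ge1$ such that, for every $n$, some $m\times n$ matrix $V$ over $H^\infty(\fV)$ satisfies
\begin{equation}\label{eq:infinite}
\|x\|\le\|Vx\|\le c\|x\|,\qquad x\in\cH_\fV^{\,n}.
\end{equation}

\begin{thm}[Theorem \ref{thm:bounded}]\label{thm:B}
If $\fV$ is stably infinite and $\fW$ is any nc variety, then every isomorphism $H^\infty(\fV)\to H^\infty(\fW)$ satisfies the conditions of Theorem \ref{thm:A}.
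\end{thm}

Stably infinite varieties include $\fB_d$ for $d\ge2$, every cylinder over a variety whose algebra is not $\C$, and free products of varieties under a mild condition at the origin (Section \ref{sec:examples}). For automorphisms of $H^\infty(\fB_d)$, $2\le d<\infty$, spatiality also follows from Shamovich's recent solution \cite{Sha26} of the Davidson--Pitts problem on quasi-inner automorphisms \cite{DP98b}. Theorem \ref{thm:B} allows the second variety to be arbitrary, and there are nonlinear varieties whose algebra is isomorphic to that of a ball (Example \ref{ex:ball}).

We do not settle whether a bounded isomorphism is completely bounded for \emph{every} pair of varieties. Theorem \ref{thm:A} reduces that question to an estimate on columns (Question \ref{q:open}).

Section \ref{sec:prelim} collects the background. In Section \ref{sec:finite} we prove the main theorem for finite dimensional quotients, and in Section \ref{sec:cb} we pass to varieties and derive the classification. Section \ref{sec:bounded} treats bounded isomorphisms, and Section \ref{sec:examples} contains the examples.

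\section{Preliminaries}\label{sec:prelim}

\subsection{Nc functions and the nc Drury--Arveson space}

We use the terminology of \cite{SSS1,SSS2}. An nc function is a graded function that respects direct sums and similarities. An nc function $f$ on $\fV$ has a unique nc extension $\wt f$ to $\wt\fV$.

The space $\cH^2_d$ consists of the free power series $\sum_ka_kz^k$ with $\sum_k|a_k|^2<\infty$. We write $L_jx=z_jx$ and $R_jx=xz_j$ for the left and right shifts. The algebra $H^\infty(\fB_d)$ acts on $\cH_d^2$ by left multiplication, $f\mapsto M_f$. It is the weak-$*$ closed unital algebra generated by the $L_j$, and it is the commutant of the $R_j$; see \cite{Pop95,DP99} and \cite[Section 3]{SSS1}.

For $X\in\wt{\fB_d}$ of size $n$ and $v,y\in\C^n$, the kernel function $K_{X,v,y}=\sum_k\langle y,X^kv\rangle z^k$ satisfies
\begin{equation}\label{eq:kfun}
\langle x,K_{X,v,y}\rangle=\langle\wt x(X)v,y\rangle,\qquad
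\|K_{X,v,y}\|^2=\langle K_X(vv^*)y,y\rangle .
\end{equation}
Moreover, $M_f^*K_{X,v,y}=K_{X,v,\wt f(X)^*y}$, and
\begin{equation}\label{eq:ksum}
K_{X,v,y}+K_{X',v',y'}=K_{X\oplus X',v\oplus v',y\oplus y'},\qquad
K_{SXS^{-1},v,y}=K_{X,S^{-1}v,S^*y}.
\end{equation}

For a proper weak-$*$ closed two-sided ideal $J$ of $H^\infty(\fB_d)$, put $\cH_J=(J\cH^2_d)^\perp$ and let $P_J$ be the projection onto $\cH_J$. Let $\cJ_\fV$ be the ideal of functions that vanish on $\fV$. We shall use the following results.

\begin{thm}\label{thm:quotient}
\begin{enumerate}[(i)]
\item \textup{(\cite{DP98a,AP00})} The map $f+J\mapsto P_JM_f|_{\cH_J}$ is a completely isometric homomorphism on $H^\infty(\fB_d)/J$.
\item \textup{(\cite[Section 5]{SSS1})} The space $\cH_\fV:=\cH_{\cJ_\fV}$ is the closed span of the kernel functions at points of $\fV$. Regard it as a space of functions on $\fV$. Then its algebra of left multipliers is $H^\infty(\fV)$, which is weak-$*$ closed. Restriction to $\fV$ is weak-$*$ continuous and identifies $H^\infty(\fB_d)/\cJ_\fV$ with $H^\infty(\fV)$ completely isometrically.
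\item \textup{(\cite[Proposition 6.2 and Corollary 6.3]{SSS2})} A weak-$*$ continuous isomorphism $\alpha\colon H^\infty(\fV)\to H^\infty(\fW)$ has the form $\alpha(f)=\wt f\circ G$ for an nc biholomorphism $G\colon\wt\fW\to\wt\fV$.
\end{enumerate}
\end{thm}

A multiplier $f$ is also a vector, and its norm as a vector is written $\|f\|_2$. The multipliers are dense in $\cH_\fV$. Since $\cJ_\fV$ is dense in $\cH_\fV^\perp$,
\begin{equation}\label{eq:lift}
\|g\|_2=\inf\{\|f\|_2: f\in H^\infty(\fB_d),\ f|_\fV=g\},\qquad g\in H^\infty(\fV).
\end{equation}

\subsection{Cyclic subspaces}

Let $\cM$ be a closed subspace of $(\cH^2_d)^r$ that is invariant under the left shifts. By the Wold decomposition \cite{Pop89}, the restricted shifts are unitarily equivalent to a multiple of $(L_j)$. The multiplicity is the dimension of $\cM\ominus\bigvee_jL_j\cM$. If $\cM$ is generated by one nonzero vector, then the multiplicity is one, because that vector together with $\bigvee_jL_j\cM$ spans $\cM$. The same holds for the right shifts. This gives two known forms of outer factorization (see \cite{Pop95,DP99}), whose short proofs we recall.

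\begin{lem}\label{lem:outer}
\begin{enumerate}[(i)]
\item If $x_1,\dots,x_r\in\cH_d^2$ are not all zero, then there is $\eta\in\cH^2_d$ such that $H^\infty(\fB_d)\eta$ is dense and $\|f\eta\|^2=\sum_l\|fx_l\|^2$ for all $f\in H^\infty(\fB_d)$.
\item If $f_1,\dots,f_r\in H^\infty(\fB_d)$ and $\varepsilon>0$, then there is an invertible $u\in H^\infty(\fB_d)$ such that $M_u^*M_u=\sum_lM_{f_l}^*M_{f_l}+\varepsilon^2I$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\cM$ be the left invariant subspace generated by $x=(x_1,\dots,x_r)$. There is a unitary $U\colon\cM\to\cH^2_d$ that intertwines the left shifts, and hence all left multipliers. Take $\eta=Ux$.

(ii) The column $F=(M_{f_1},\dots,M_{f_r},\varepsilon I)^t$ is bounded below, and its range is the right invariant subspace generated by $F1$. Let $U$ be a unitary from this range onto $\cH^2_d$ that intertwines the right shifts. Then $UF$ is invertible and commutes with all $R_j$. So $UF=M_u$ with $u$ invertible in $H^\infty(\fB_d)$.
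\end{proof}

\subsection{Continuity of isomorphisms}

The next lemma explains our convention about the word isomorphism.

\begin{lem}\label{lem:auto}
Every isomorphism $\alpha\colon H^\infty(\fV)\to H^\infty(\fW)$ is bounded and is a weak-$*$ homeomorphism.
\end{lem}
\begin{proof}
A weak-$*$ continuous linear bijection between dual Banach spaces is the adjoint of an invertible operator. So there is nothing to prove if $d=e=\infty$, and by symmetry we may assume that $e<\infty$.

Fix $W\in\fW$. The subspace $N=\{x\in\cH^2_e:x(W)=0\}$ is right invariant and has finite codimension. As $e<\infty$, the space $N\ominus\sum_jR_jN$ has a finite orthonormal basis $\theta_1,\dots,\theta_r$. By the Wold decomposition, the $M_{\theta_l}$ are isometries whose ranges are orthogonal and add up to $N$. If $f\in H^\infty(\fB_e)$ vanishes at $W$, then $M_f=\sum_lM_{\theta_l}(M_{\theta_l}^*M_f)$, and each $M_{\theta_l}^*M_f$ commutes with the right shifts. Hence the kernel of the evaluation $\Phi_W$ on $H^\infty(\fW)$ is a finitely generated right ideal, and so is $\ker(\Phi_W\circ\alpha)$.

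The latter kernel is therefore the range of a weak-$*$ continuous operator $H^\infty(\fV)^r\to H^\infty(\fV)$. It has finite codimension, so it is norm closed, and by the closed range theorem it is weak-$*$ closed. Thus $\Phi_W\circ\alpha$ is weak-$*$ continuous for every $W$. By the closed graph theorem, $\alpha$ is bounded. The matrix entries of the $\Phi_W$ span a dense subspace of the predual of $H^\infty(\fW)$, so $\alpha$ is weak-$*$ continuous.
\end{proof}

\section{The finite dimensional case}\label{sec:finite}

In this section $J$ is a proper weak-$*$ closed two-sided ideal of finite codimension in $H^\infty(\fB_d)$. We regard $\cA=H^\infty(\fB_d)/J$ as an algebra of operators on the finite dimensional space $\cH=\cH_J$. A \emph{density} is a positive operator of trace one.

A positive operator $\rho$ on $\cH$ is also a finite rank operator on $\cH^2_d$, and we define
\[
Q_\rho(a)=\inf\big\{\tr(M_f\rho M_f^*): f\in H^\infty(\fB_d),\ f+J=a\big\},\qquad a\in\cA .
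\]
These forms depend concavely on $\rho$, and yet each of them comes from a single cyclic vector. The proof of the main theorem rests on this combination.

\begin{lem}\label{lem:Q}
\begin{enumerate}[(i)]
\item For each $a\in\cA$, the function $\rho\mapsto Q_\rho(a)$ is concave. It is continuous on the set of positive definite operators.
\item $Q_\rho(a)\ge\tr(a\rho a^*)$.
\item If $\rho$ is a density, then there is $\xi\in\cH$ with $\|\xi\|\le1$, $\cA\xi=\cH$, and $Q_\rho(a)=\|a\xi\|^2$ for all $a\in\cA$.
\end{enumerate}
\end{lem}
\begin{proof}
An infimum of linear functions is concave, and a finite concave function on an open convex subset of a Euclidean space is continuous. This proves (i). Item (ii) holds because $a=P_JM_f|_\cH$ whenever $f+J=a$.

For (iii), write $\rho=\sum_lx_lx_l^*$ and let $\eta$ be the vector given by Lemma \ref{lem:outer}(i). Then $\|\eta\|=1$ and $\tr(M_f\rho M_f^*)=\|f\eta\|^2$. Since $H^\infty(\fB_d)\eta$ is dense and $J$ is a right ideal, $\ol{J\eta}=\ol{J\cH^2_d}=\cH^\perp$. So if $a=f+J$, then
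\[
Q_\rho(a)=\operatorname{dist}(f\eta,\cH^\perp)^2=\|P_JM_f\eta\|^2=\|aP_J\eta\|^2,
\]
where the last step uses the invariance of $\cH^\perp$ under $M_f$. Put $\xi=P_J\eta$. The space $\cA\xi=P_JH^\infty(\fB_d)\eta$ is dense in $\cH$, so it equals $\cH$.
\end{proof}

The following is the usual separation argument; compare \cite{Haa83}.

\begin{lem}\label{lem:dom}
Let $\pi\colon\cA\to B(\cK)$ be linear with $\|\pi\|_\col\le\kappa$, and let $\zeta\in\cK$ with $\|\zeta\|\le1$. Then there is a density $\rho$ on $\cH$ such that $\|\pi(a)\zeta\|^2\le\kappa^2\tr(a\rho a^*)$ for all $a\in\cA$.
\end{lem}
\begin{proof}
As $(a_i)$ ranges over the finite families in $\cA$, the functions
\[
\rho\mapsto\kappa^2\sum_i\tr(a_i\rho a_i^*)-\sum_i\|\pi(a_i)\zeta\|^2
\]
form a convex cone of continuous affine functions on the compact convex set of densities. The maximum of such a function is $\kappa^2\|\sum a_i^*a_i\|-\sum\|\pi(a_i)\zeta\|^2$, which is nonnegative. By the minimax theorem, there is one density at which all of them are nonnegative.
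\end{proof}

Let $\cB$ be a second algebra of the same kind, a quotient of $H^\infty(\fB_e)$, acting on its space $\cK$. Given an isomorphism $\cA\to\cB$, the two lemmas dominate any form on $\cB$ by a form on $\cA$, and that one by a new form on $\cB$. We need this process to return to its starting point. Fixed point theorems have been used to a similar end, to construct changes of density, in Kislyakov's work on BMO-regular lattices \cite{Kis03}.

\begin{thm}\label{thm:finite}
For every algebra isomorphism $\alpha\colon\cA\to\cB$ there is an invertible operator $T\colon\cH\to\cK$ such that $Ta=\alpha(a)T$ for all $a\in\cA$, and
\[
\|T\|\le\|\alpha\|_\col,\qquad\|T^{-1}\|\le\|\alpha^{-1}\|_\col .
\]
\end{thm}
\begin{proof}
Put $\kappa=\|\alpha\|_\col$ and $\lambda=\|\alpha^{-1}\|_\col$, and fix $0<t<1$. Let
\[
\cS_\cH=\Big\{t\rho_0+\frac{1-t}{\dim\cH}\,I:\ \rho_0\text{ is a density on }\cH\Big\},
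\]
and define $\cS_\cK$ in the same way. These are compact convex sets of positive definite densities. For $(\rho,\sigma)\in\cS_\cH\times\cS_\cK$, let $\Gamma(\rho,\sigma)$ be the set of all $(\rho',\sigma')\in\cS_\cH\times\cS_\cK$ such that
\begin{equation}\label{eq:Gamma}
t\,Q_\sigma(\alpha(a))\le\kappa^2Q_{\rho'}(a)
\quad\text{and}\quad
t\,Q_\rho(a)\le\lambda^2Q_{\sigma'}(\alpha(a))
\qquad\text{for all }a\in\cA .
\end{equation}

We first check that $\Gamma(\rho,\sigma)$ is nonempty. By Lemma \ref{lem:Q}(iii), $Q_\sigma(b)=\|b\zeta\|^2$ for some $\zeta$ in the unit ball of $\cK$. Let $\rho_0$ be the density that Lemma \ref{lem:dom} provides for $\alpha$ and $\zeta$, and put $\rho'=t\rho_0+(1-t)I/\dim\cH$. By Lemma \ref{lem:Q}(ii),
\[
t\,Q_\sigma(\alpha(a))\le\kappa^2t\tr(a\rho_0a^*)\le\kappa^2\tr(a\rho'a^*)\le\kappa^2Q_{\rho'}(a).
\]
The same argument for $\alpha^{-1}$ produces $\sigma'$.

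The right-hand sides in \eqref{eq:Gamma} are concave in $\rho'$ and $\sigma'$, so $\Gamma(\rho,\sigma)$ is convex. For each $a$, all four terms are continuous by Lemma \ref{lem:Q}(i), so the graph of $\Gamma$ is closed. Kakutani's theorem \cite{Kak41} says that a set-valued self-map of a nonempty compact convex subset of a Euclidean space, with nonempty convex values and closed graph, has a fixed point. Thus there is a pair with $(\rho,\sigma)\in\Gamma(\rho,\sigma)$.

Let $\xi\in\cH$ and $\zeta\in\cK$ be cyclic vectors representing $Q_\rho$ and $Q_\sigma$, as in Lemma \ref{lem:Q}(iii). Then \eqref{eq:Gamma} becomes
\[
\frac{\sqrt t}{\lambda}\,\|a\xi\|\le\|\alpha(a)\zeta\|\le\frac{\kappa}{\sqrt t}\,\|a\xi\|,\qquad a\in\cA.
\]
Since $\cA\xi=\cH$ and $\cB\zeta=\cK$, the formula $T_t(a\xi)=\alpha(a)\zeta$ defines an invertible operator $\cH\to\cK$. It satisfies $T_ta=\alpha(a)T_t$, $\|T_t\|\le\kappa/\sqrt t$ and $\|T_t^{-1}\|\le\lambda/\sqrt t$. Any limit point of $T_t$ as $t\to1$ has the required properties.
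\end{proof}

\section{Classification up to completely bounded isomorphism}\label{sec:cb}

The bounds in Theorem \ref{thm:finite} do not involve the dimension, so we can pass to a limit over finite dimensional quotients. Weak limits of invertible operators need not be invertible. We avoid this problem by working with the adjoints, which converge strongly.

\begin{thm}\label{thm:spatial}
Let $\alpha\colon H^\infty(\fV)\to H^\infty(\fW)$ be an isomorphism such that $\kappa=\|\alpha\|_\col$ and $\lambda=\|\alpha^{-1}\|_\col$ are finite. Then there is an invertible operator $T\colon\cH_\fV\to\cH_\fW$ with $\|T\|\le\kappa$, $\|T^{-1}\|\le\lambda$ and $M_{\alpha(f)}=TM_fT^{-1}$ for all $f\in H^\infty(\fV)$.
\end{thm}
\begin{proof}
Let $\cI$ be the set of proper weak-$*$ closed two-sided ideals of finite codimension in $H^\infty(\fV)$, directed by reverse inclusion. By Lemma \ref{lem:auto}, $I\mapsto\alpha(I)$ is a bijection onto the corresponding set for $\fW$. For $I\in\cI$ put
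\begin{align*}
\cH_I&=\{x\in\cH_\fV:M_f^*x=0\text{ for all }f\in I\},\\
\cK_I&=\{y\in\cH_\fW:M_{\alpha(f)}^*y=0\text{ for all }f\in I\}.
\end{align*}
These are the finite dimensional spaces attached in Section \ref{sec:finite} to the preimages of $I$ and $\alpha(I)$ in $H^\infty(\fB_d)$ and $H^\infty(\fB_e)$. If $X\in\fV$, then $K_{X,v,y}\in\cH_I$ for $I=\ker\Phi_X$. Hence $\bigcup_I\cH_I$ is dense in $\cH_\fV$, and likewise $\bigcup_I\cK_I$ is dense in $\cH_\fW$.

The map $\alpha$ induces an isomorphism $\alpha_I\colon H^\infty(\fV)/I\to H^\infty(\fW)/\alpha(I)$. By Theorem \ref{thm:quotient}, the matrix norms that these algebras receive from $\cH_I$ and $\cK_I$ are the quotient norms. Therefore $\|\alpha_I\|_\col\le\kappa$ and $\|\alpha_I^{-1}\|_\col\le\lambda$. Apply Theorem \ref{thm:finite} and take adjoints. We obtain invertible operators $S_I\colon\cK_I\to\cH_I$ such that
\begin{equation}\label{eq:SI}
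\lambda^{-1}\|y\|\le\|S_Iy\|\le\kappa\|y\|,\qquad S_IM_{\alpha(f)}^*y=M_f^*S_Iy
\end{equation}
for all $y\in\cK_I$ and $f\in H^\infty(\fV)$.

If $I\subseteq I_0$, then the second relation shows that $S_I$ maps $\cK_{I_0}$ onto $\cH_{I_0}$. These two spaces are finite dimensional. So by Tychonoff's theorem there is a subnet of $(S_I)$ that converges in norm on every $\cK_{I_0}$. The limit $S$ satisfies \eqref{eq:SI} on $\bigcup_I\cK_I$. It maps each $\cK_{I_0}$ injectively into $\cH_{I_0}$, and hence onto it, as the dimensions agree. Thus $S$ extends to an invertible operator $\cH_\fW\to\cH_\fV$, and we take $T=S^*$.
\end{proof}

Next we translate spatial isomorphisms into kernel inequalities, and back.

\begin{prop}\label{prop:weighted}
Suppose that the isomorphism $\alpha(f)=\wt f\circ G$ is implemented by an invertible operator $T$, and put $\varphi=T1$. Then $Tx=(\wt x\circ G)\varphi$ for all $x\in\cH_\fV$, and $\varphi(W)$ is invertible for every $W\in\fW$. Moreover, for all $P\ge0$,
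\[
\|T^{-1}\|^{-2}K_W(P)\le K_{G(W)}\big(\varphi(W)P\varphi(W)^*\big)\le\|T\|^2K_W(P).
\]
\end{prop}
\begin{proof}
For a multiplier $f$ we have $Tf=TM_f1=(\wt f\circ G)\varphi$. Evaluations at points of the similarity envelope are continuous on $\cH_\fV$, so the formula extends to all $x$. Applying it to $x=T^{-1}1$ shows that $\varphi(W)$ is invertible. By \eqref{eq:kfun},
\begin{equation}\label{eq:Tstar}
T^*K_{W,v,y}=K_{G(W),\varphi(W)v,y}.
\end{equation}
Taking norms gives the inequalities for $P=vv^*$, and every $P\ge0$ is a sum of such matrices.
\end{proof}

\begin{prop}\label{prop:converse}
Let $G\colon\fW\to\wt\fV$ be an nc map whose range meets every similarity orbit in $\wt\fV$. Let $\varphi$ be an nc function on $\fW$ with invertible values such that \eqref{eq:kernel} holds. Then $Tx=(\wt x\circ G)\varphi$ defines an invertible operator $\cH_\fV\to\cH_\fW$. Conjugation by $T$ is an isomorphism of $H^\infty(\fV)$ onto $H^\infty(\fW)$, given by $f\mapsto\wt f\circ G$.
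\end{prop}
\begin{proof}
By \eqref{eq:ksum}, the kernel functions at points of $\fW$ form a dense linear subspace of $\cH_\fW$. Since $G$ and $\varphi$ respect direct sums, \eqref{eq:kfun} and \eqref{eq:kernel} show that $K_{W,v,y}\mapsto K_{G(W),\varphi(W)v,y}$ is a well defined linear map on this subspace, bounded above and below. Its range contains every kernel function at a point of $\fV$, by \eqref{eq:ksum} and the assumptions on $G$ and $\varphi$. So it extends to an invertible operator, whose adjoint is $T$.

If $f\in H^\infty(\fV)$, then $T(fx)=(\wt f\circ G)Tx$. Hence $\wt f\circ G$ is a multiplier, equal to $TM_fT^{-1}$ as an operator. Conversely, let $g\in H^\infty(\fW)$ and put $f=T^{-1}M_gT1$, so that $\wt f\circ G=g$. For $x\in\cH_\fV$, the function $x'=T^{-1}M_gTx$ satisfies $\wt{x'}\circ G=(\wt f\,\wt x)\circ G$. The range of $G$ meets every orbit, so $x'=fx$. Thus $f$ is a multiplier, and the map is onto. Being a similarity, it is weak-$*$ continuous.
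\end{proof}

\begin{cor}\label{cor:equiv}
Conditions (a)--(d) of Theorem \ref{thm:A} are equivalent. The algebras $H^\infty(\fV)$ and $H^\infty(\fW)$ are completely boundedly isomorphic if and only if there are an nc biholomorphism $G\colon\wt\fW\to\wt\fV$ and an nc function $\varphi$ on $\fW$, with invertible values, that satisfy \eqref{eq:kernel}.
\end{cor}
\begin{proof}
The implications (c)$\Rightarrow$(a)$\Rightarrow$(b) are clear, and (b)$\Rightarrow$(c) is Theorem \ref{thm:spatial}. Propositions \ref{prop:weighted} and \ref{prop:converse} give the equivalence of (c) and (d), and also the second assertion.
\end{proof}

\begin{rem}
Any $T$ that implements $\alpha$ satisfies $\|\alpha\|_{cb}\le\|T\|\|T^{-1}\|$. Hence
\[
\|\alpha\|_{cb}\le\|\alpha\|_\col\,\|\alpha^{-1}\|_\col .
\]
If $\|\alpha^{-1}\|_\col=1$, then $\|\alpha\|_\col=\|\alpha\|_{cb}$, and this number is exactly the least condition number of an implementing operator. If both column norms equal one, then $T$ is unitary.
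\end{rem}

We record two further consequences. Let $d_{cb}(\fV,\fW)$ be the infimum of $\|\alpha\|_{cb}\|\alpha^{-1}\|_{cb}$ over all isomorphisms. Let $d_{K}(\fV,\fW)$ be the infimum of $\|T\|\|T^{-1}\|$ over all invertible operators $\cH_\fV\to\cH_\fW$ of the form in Proposition \ref{prop:converse}. An empty infimum is $\infty$.

\begin{cor}
For all nc varieties, $d_K(\fV,\fW)\le d_{cb}(\fV,\fW)\le d_K(\fV,\fW)^2$.
\end{cor}

Distances of this kind were introduced and compared for finite subsets of the classical ball in \cite{OPS21}, and were studied for homogeneous commutative varieties in \cite{Wat25}.

An operator $Y$ in the commutant of $H^\infty(\fV)$ satisfies $Yf=f\cdot Y1$, so the commutant is the algebra of \emph{right} multipliers of $\cH_\fV$. Right multipliers need not be bounded functions on $\fV$. Nevertheless, conjugating by $T$ gives the following.

\begin{cor}
If $H^\infty(\fV)$ and $H^\infty(\fW)$ are completely boundedly isomorphic, then the algebras of right multipliers of $\cH_\fV$ and $\cH_\fW$ are similar.
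\end{cor}

\section{Bounded isomorphisms}\label{sec:bounded}

For a C*-algebra that contains two isometries with orthogonal ranges, bounded representations are completely bounded; see \cite{Haa83}. The reason is that a matrix can be packed into a single element by means of the isometries, and then recovered by means of their adjoints. A multiplier algebra does not contain the adjoints. We replace them by the next lemma, which says that comparison of multipliers on the Hilbert space can be read off from the Banach algebra. Its proof uses the representation of a vector as a quotient of multipliers, as in \cite{AHMR17,JM19}.

\begin{lem}\label{lem:transfer}
Let $g$ and $h$ be finite columns over $H^\infty(\fW)$, and suppose that $\|gb\|\le C\|hb\|$ for all $b\in H^\infty(\fW)$. Then $\|gx\|\le C\|hx\|$ for all $x\in\cH_\fW$.
\end{lem}
\begin{proof}
By density, it is enough to consider $x=b\in H^\infty(\fW)$. Let $\varepsilon>0$. By \eqref{eq:lift}, there is a column $f=(f_l)$ over $H^\infty(\fB_e)$ with $f|_\fW=hb$ and $\|f\|_2^2\le\|hb\|_2^2+\varepsilon^2$. Take $u$ as in Lemma \ref{lem:outer}(ii). Then the column $fu^{-1}$ is a contraction, and $\|u\|_2^2=\|f\|_2^2+\varepsilon^2$.

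Let $u_0=u|_\fW$, which is invertible in $H^\infty(\fW)$. We have $\|hbu_0^{-1}\|\le1$, so the hypothesis gives $\|gbu_0^{-1}\|\le C$. Apply this multiplier to the vector $u_0$:
\[
\|gb\|_2^2\le C^2\|u_0\|_2^2\le C^2\big(\|hb\|_2^2+2\varepsilon^2\big).
\]
Now let $\varepsilon\to0$.
\end{proof}

\begin{thm}\label{thm:bounded}
Let $\fV$ be stably infinite, with constants $m$ and $c$, and let $\fW$ be any nc variety. Then every isomorphism $\alpha\colon H^\infty(\fV)\to H^\infty(\fW)$ is implemented by an invertible weighted composition operator $T$. Moreover, $\|T\|$ and $\|T^{-1}\|$ can be bounded in terms of $m$, $c$, $\|\alpha\|$ and $\|\alpha^{-1}\|$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:auto}, $\alpha$ and $\alpha^{-1}$ are bounded. We write $\lesssim$ for an inequality up to a constant that depends only on $m$, $c$, $\|\alpha\|$ and $\|\alpha^{-1}\|$. We apply $\alpha$ to columns entrywise. If $F$ is a column of length $m$, then
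\begin{equation}\label{eq:short}
\|F\|\lesssim\|\alpha(F)\|\lesssim\|F\|.
\end{equation}
By Theorem \ref{thm:spatial} and Proposition \ref{prop:weighted}, it suffices to prove \eqref{eq:short} for a column $a=(a_1,\dots,a_n)^t$ of arbitrary length.

Let $V$ be an $m\times n$ matrix as in \eqref{eq:infinite}, with columns $V_1,\dots,V_n$. For a choice of signs $\epsilon\in\{\pm1\}^n$ put
\[
F_\epsilon=\sum_i\epsilon_iV_ia_i,
\]
and write $F$ for the column obtained when all signs are $+1$. These are columns of length $m$. By \eqref{eq:infinite}, for all $f\in H^\infty(\fV)$,
\begin{equation}\label{eq:pack}
\|f\|\le\|V_if\|\le c\|f\|,\qquad\|af\|\le\|F_\epsilon f\|\le c\|af\|.
\end{equation}
Combining this with \eqref{eq:short}, we get $\|b\|\lesssim\|\alpha(V_i)b\|$ and $\|\alpha(F)b\|\lesssim\|\alpha(F_\epsilon)b\|$ for all $b\in H^\infty(\fW)$. By Lemma \ref{lem:transfer},
\begin{equation}\label{eq:vectors}
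\|x\|\lesssim\|\alpha(V_i)x\|,\qquad\|\alpha(F)x\|\lesssim\|\alpha(F_\epsilon)x\|,\qquad x\in\cH_\fW.
\end{equation}

Let $x\in\cH_\fW$ be a unit vector, and let $\mathbb E$ denote the average over $\epsilon$. Since $\alpha$ is multiplicative,
\[
\mathbb E\|\alpha(F_\epsilon)x\|^2=\sum_i\|\alpha(V_i)\alpha(a_i)x\|^2 .
\]
The first estimate in \eqref{eq:vectors}, together with \eqref{eq:short} and \eqref{eq:pack}, gives
\[
\sum_i\|\alpha(a_i)x\|^2\lesssim\mathbb E\|\alpha(F_\epsilon)x\|^2\lesssim\|a\|^2 .
\]
Thus $\|\alpha(a)\|\lesssim\|a\|$. The second estimate in \eqref{eq:vectors}, together with $\|\alpha(V_i)\|\lesssim1$, gives
\[
\|\alpha(F)x\|^2\lesssim\mathbb E\|\alpha(F_\epsilon)x\|^2\lesssim\sum_i\|\alpha(a_i)x\|^2\le\|\alpha(a)\|^2 .
\]
Thus $\|a\|\le\|F\|\lesssim\|\alpha(F)\|\lesssim\|\alpha(a)\|$.
\end{proof}

If $v_1,v_2\in H^\infty(\fV)$ act on $\cH_\fV$ as isometries with orthogonal ranges, then so do the elements $v_1^{i-1}v_2$, $i\in\N$. In that case $\fV$ is stably infinite with $m=c=1$. In particular, this applies to the coordinate functions $z_1,z_2$ on the ball.

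\begin{cor}
Let $2\le d<\infty$, and let $\fW$ be any nc variety. Then $H^\infty(\fW)$ is isomorphic to $H^\infty(\fB_d)$ as an algebra if and only if there are an nc biholomorphism $G\colon\wt\fW\to\wt{\fB_d}$ and an nc function $\varphi$ on $\fW$, with invertible values, that satisfy \eqref{eq:kernel}.
\end{cor}

\begin{quest}\label{q:open}
Is $\|\alpha\|_\col$ finite for every isomorphism $\alpha\colon H^\infty(\fV)\to H^\infty(\fW)$?
\end{quest}

By Theorem \ref{thm:A}, a positive answer would show that the bounded and the completely bounded isomorphism problems coincide for all nc varieties.

\section{Examples}\label{sec:examples}

\subsection{Stably infinite varieties}

In the first two examples $d<\infty$.

\begin{example}[Cylinders]
Let $\fU\subseteq\fB_{d-1}$ be a variety with $H^\infty(\fU)\ne\C$, and let $\fV$ consist of the points of $\fB_d$ whose first $d-1$ coordinates form a point of $\fU$. Choose orthonormal vectors $u_1,u_2\in\cH_\fU$. Splitting words at the first occurrence of $z_d$, we see that $v_i=u_iz_d$ act on $\cH^2_d$ as isometries with orthogonal ranges. To conclude that $\fV$ is stably infinite, it suffices to show that they leave $\cH_\fV$ invariant.

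Given $X\in\fU$, $W\in\fV$ and vectors $a,b,v,y$ of the appropriate sizes, put
\[
Z_j=X_j\oplus W_j\quad(j<d),\qquad Z_d=\begin{bmatrix}0&t\,ay^*\\0&W_d\end{bmatrix}.
\]
For small $t>0$ we have $Z\in\fV$, and
\[
K_{Z,0\oplus v,b\oplus0}=t\,K_{X,a,b}\,z_d\,K_{W,v,y}.
\]
Hence $\cH_\fU\,z_d\,\cH_\fV\subseteq\cH_\fV$, as required.
\end{example}

\begin{example}[Free products]
Split the variables into two groups, $x=(x_1,\dots,x_{d_1})$ and $y=(y_1,\dots,y_{d_2})$, and let $\fU_i\subseteq\fB_{d_i}$ be varieties containing $0$. Put
\[
\fV=\{(X,Y)\in\fB_d:X\in\fU_1,\ Y\in\fU_2\},\qquad\cE_i=\cH_{\fU_i}\ominus\C1 .
\]
Assume that $x_1\in\cE_1$, $y_1\in\cE_2$ and $\dim\cE_1\ge2$. The first two conditions hold when the defining functions have no linear term in $x_1$ or $y_1$. We show that $\fV$ is stably infinite.

First we claim that
\begin{equation}\label{eq:free}
\cH_\fV=\C1\oplus\bigoplus\ol{\cE_{i_1}\cE_{i_2}\cdots\cE_{i_n}},
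\end{equation}
where the sum is over all alternating sequences of indices. The space $\cH^2_d$ has the same decomposition with $\cH^2_{d_i}\ominus\C1$ in place of $\cE_i$. A product with a factor in $\cH_{\fU_i}^\perp$ vanishes on $\fV$, and this gives the inclusion $\subseteq$.

For the other inclusion, take points $X^{(l)}\in\fU_{i_l}$ and vectors $a_l,b_l$ for $1\le l\le n$, and set $b_{n+1}=1\in\C$. Form a tuple $Z$ of block matrices with $n+1$ diagonal blocks, the last of size one. A variable $z$ of group $i$ has the entry $X_z^{(l)}$ in position $(l,l)$ and the entry $tX^{(l)}_za_lb_{l+1}^*$ in position $(l,l+1)$ whenever $i_l=i$. All its other entries are zero. The variables of group $i$ then form a tuple similar to a direct sum of points of $\fU_i$, so $Z\in\fV$ for small $t>0$. Let $v$ be the last basis vector, and regard $b_1$ as a vector in the first block. Then
\[
K_{Z,v,b_1}=t^n\prod_{l=1}^n\big(K_{X^{(l)},a_l,b_l}-\langle b_l,a_l\rangle\big).
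\]
The $l$th factor ranges over a dense subspace of $\cE_{i_l}$, which proves \eqref{eq:free}.

Let $\cG_i$ be the sum of the terms in \eqref{eq:free} that begin with $\cE_i$. Write $h\in\cH_\fV$ as $h_0+h_1+h_2$, with $h_0\in\C$ and $h_i\in\cG_i$. On $\cH_\fV$, the operator $M_{x_1}$ has range in $\cG_1$ and is isometric on $\C\oplus\cG_2$. Pairing $M_{x_1}h$ with $x_1(h_0+h_2)\in\cH_\fV$ shows that $\|M_{x_1}h\|\ge\|h_0+h_2\|$. The corresponding statements hold for $M_{y_1}$. So the column $\gamma=(x_1,x_1y_1)^t$ satisfies
\[
\|h\|\le\|\gamma h\|\le\sqrt2\,\|h\|,
\]
and both of its entries have range in $\cG_1$. Finally, choose orthonormal $e_1,e_2\in\cE_1$. The multipliers $s_j=e_jy_1$ restrict to isometries of $\cG_1$ into itself with orthogonal ranges. Hence the matrix with columns $V_i=s_1^{i-1}s_2\gamma$ satisfies \eqref{eq:infinite}, with $m=2$ and $c=\sqrt2$.
\end{example}

\subsection{The kernel criterion}

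The first example below shows that the weight in Theorem \ref{thm:A} is needed. The second uses the criterion to produce an isomorphism.

\begin{example}\label{ex:weight}
Let $\fV,\fW\subseteq\fB_1$ be the zero sets of the Blaschke products with zeros $\lambda_n=1-2^{-n}$ and $\mu_n=1-4^{-n}$. Both sequences are interpolating. So both algebras are isomorphic to $\ell^\infty$, and the squared norms on $\cH_\fV$ and $\cH_\fW$ are equivalent to
\[
\sum_n2^{-n}|x(\lambda_n)|^2\quad\text{and}\quad\sum_n4^{-n}|x(\mu_n)|^2 .
\]
The map $G(\mu_n)=\lambda_n$ with the weight $\varphi(\mu_n)=2^{n/2}$ gives an invertible operator $T$. No permutation makes the sequences $(2^{-n})$ and $(4^{-n})$ comparable. Hence no isomorphism of these algebras is implemented by an unweighted composition operator.
\end{example}

\begin{example}\label{ex:ball}
Let $\fV\subseteq\fB_4$ be the nonhomogeneous variety given by $z_3=\sqrt2\,z_1^2$ and $z_4=z_1z_2$. Define $G\colon\fB_2\to\fV$ by
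\[
G(Z)=\Big(\tfrac1{\sqrt2}Z_1,\ Z_2,\ \tfrac1{\sqrt2}Z_1^2,\ \tfrac1{\sqrt2}Z_1Z_2\Big).
\]
Collecting terms gives $K_{G(Z)}(P)=\sum_kc_kZ^kP(Z^k)^*$, where $k$ runs over the words in the letters $1,2$, and
\[
c_\emptyset=1,\qquad c_1=\tfrac12,\qquad c_{2k}=c_k,\qquad c_{1jk}=\tfrac12(c_{jk}+c_k)\quad(j=1,2).
\]
By induction, $\frac12\le c_k\le1$ for all $k$. So \eqref{eq:kernel} holds with $\varphi=1$ and $C=2$.

Every $X\in\fV$ is given by the formula for $G$ at $Z=(\sqrt2X_1,X_2)$. Then $\sum_kZ^k(Z^k)^*\le2K_X(I)$, so $Z$ is pure, and hence similar to a point of $\fB_2$ \cite[Proposition 4.3]{SSS2}. Thus the range of $G$ meets every similarity orbit in $\wt\fV$. By Proposition \ref{prop:converse}, $H^\infty(\fV)$ is similar to $H^\infty(\fB_2)$, although the scalar points of $\fV$ do not form an affine slice of the ball.
\end{example}

\end{document}
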